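\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sch}[thm]{Scholium}

\newcommand{\Cat}{\mathscr{C}\!at}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Categorical classifying spaces for topological groups]
{Categorical models for equivariant classifying spaces of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillou, May, and Merling constructed classifying spaces for $G$-equivariant principal $\Pi$-bundles from functor categories, for $G$ discrete and $\Pi$ discrete or compact Lie. We determine what their model classifies for every topological group $G$, every well-pointed group $\Pi$, and every action of $G$ on $\Pi$, and we give a necessary and sufficient condition for it to be universal. For Lie groups, with the identity component of $G$ acting trivially on $\Pi$, we list all pairs for which it is universal for proper actions. Replacing $\Pi$ by a gauge groupoid gives a categorical model that is universal whenever a universal bundle exists.
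\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a topological group $G$ act by automorphisms on a topological group $\Pi$, and put $\Gamma=\Pi\rtimes G$. A $\Gamma$-space is a space with a left $G$-action and a right $\Pi$-action such that $g(u\sigma)=(gu)(g\cdot\sigma)$; the element $(\sigma,g)$ sends $u$ to $(gu)\sigma^{-1}$. Spaces are compactly generated and weak Hausdorff, and subgroups are closed. We assume throughout that $\Pi$ is well-pointed. This is used only to know that $E\Pi\to B\Pi$ is a numerable principal bundle, without which the map that we study is not a bundle (Remark \ref{wellpt}).

\begin{defn}
A \emph{principal $(G,\Pi_G)$-bundle}, or simply a \emph{bundle}, over a $G$-space $X$ is a $\Gamma$-map $P\to X$, with $\Pi$ acting trivially on $X$, that is a numerable principal $\Pi$-bundle when $G$ is ignored. Two bundles over $X$ are \emph{concordant} if they are isomorphic to the two ends of a bundle over $X\times I$. A bundle is \emph{orbitwise trivial} if its pullback along every $G$-map $G/H\to X$ is trivial as a $\Pi$-bundle.
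\end{defn}

\begin{defn}
Let $\sF$ be a set of subgroups of $G$. A bundle $E\to B$ is \emph{$\sF$-universal} if, for every $G$-CW complex $X$ with cells of types $G/H$, $H\in\sF$, pullback induces a well-defined bijection from $[X,B]_G$ to the set of isomorphism classes of bundles over $X$. We say \emph{universal} when $\sF$ consists of all subgroups and \emph{properly universal} when it consists of the compact ones. A subgroup $H$ is \emph{rigid} if, for all $n$, every bundle over $G/H\times D^n$ is isomorphic to one pulled back from $G/H$.
\end{defn}

Write $\tilde Z$ for the chaotic category on a space $Z$, which has exactly one morphism between any two points, and regard $\Pi$ as a category with one object. Let $G$ act by conjugation on categories $\Cat(\tilde G,-)$ of continuous functors. Guillou, May, and Merling \cite[3.11]{GMM}, building on Murayama and Shimakawa \cite{MS}, show that the map of classifying spaces
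\[ q\colon B\Cat(\tilde G,\tilde\Pi)\longrightarrow B\Cat(\tilde G,\Pi) \]
is a universal bundle when $G$ is discrete and $\Pi$ is discrete or compact Lie (see Scholium \ref{scholium} for infinite $G$). They expect the hypotheses can be weakened, and they attribute the restriction on $G$ in their key lemma \cite[3.7]{GMM} to point-set topology.

Other constructions of universal bundles are given in \cite{LM, May90, LU}, but these do not start from functor categories. For the categorical model, Sati and Schreiber \cite{SS} record that the case of general structure groups had remained open. They identify the model with the homotopy type of a moduli stack, and they prove a classification theorem for homotopically truncated $\Pi$ and discrete $G$ acting properly on manifolds with resolvable singularities. In a related construction for projective unitary bundles, B\'arcenas, Espinoza, Joachim, and Uribe \cite[\S2.5.1]{BEJU} restrict to discrete $G$, observing that bundles over orbits need not be trivial otherwise.

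We have three main theorems. The first shows that bundles over orbits and rigidity account for everything.

\begin{thm}\label{A}
For every $G$, $\Pi$, and action of $G$ on $\Pi$, the map $q$ is a bundle, and the following statements hold.
\begin{enumerate}
\item[(i)] For every $G$-CW complex $X$, pullback induces a bijection from the set $[X,B\Cat(\tilde G,\Pi)]_G$ to the set of concordance classes of orbitwise trivial bundles over $X$.
\item[(ii)] The bundle $q$ is $\sF$-universal if and only if, for each $H\in\sF$, $H$ is rigid and every bundle over $G/H$ is trivial as a $\Pi$-bundle.
\end{enumerate}
All subgroups are rigid if $\Pi$ is discrete, and all compact subgroups are rigid if $G$ and $\Pi$ are Lie groups.
\end{thm}

Thus for discrete $G$ the model classifies all bundles up to concordance, whatever the structure group. On the other hand, for $G=SU(2)$ and $\Pi=S^1$ the Hopf bundle is not a pullback of $q$, so the theorem of \cite{GMM} does not extend to all compact Lie groups. The second theorem says how far it does extend. We write $G_0$ for the identity component of $G$.

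\begin{thm}\label{B}
Let $G$ and $\Pi$ be Lie groups, and let $L\subset G_0$ and $K\subset\Pi_0$ be maximal compact subgroups. Suppose that $G_0$ acts trivially on $\Pi$. Then $q$ is properly universal if and only if either $L=e$, or $\pi_0\Pi$ is torsion free and $K$ satisfies the condition in the relevant row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & Lie algebra of $L$ & condition on $K$\\ \hline
$(1)$ & $\bR$ & none\\
$(2)$ & $\bR^k$, $k\geq 2$ & $\pi_1K$ is torsion free\\
$(3)$ & $\mathfrak{su}(2)\oplus\bR^k$, $k\leq 1$ & $K$ is simply connected\\
$(4)$ & $\mathfrak{su}(2)\oplus\bR^k$, $k\geq 2$ & $K$ is a product of groups $SU(n)$ and $Sp(n)$\\
$(5)$ & semisimple rank $\geq 2$ & $K=e$
\end{tabular}
\end{center}
For an arbitrary action of $G$ on $\Pi$, these conditions are still sufficient, and the condition $K=e$ in row $(5)$ is still necessary.
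\end{thm}

For example, with trivial actions, $q$ is universal when $(G,\Pi)$ is $(T^k,U(n))$, $(T^k,E_8)$, or $(U(2),G_2)$. It is not universal when $(G,\Pi)$ is $(T^2,SO(3))$ or $(U(2)\times S^1,G_2)$. When $G_0$ acts nontrivially there are further positive cases (Example \ref{twist}). Theorem \ref{A} characterizes them, but we do not enumerate them.

The third theorem repairs the model. For a principal $\Pi$-space $Y$, let $\sG(Y)=\tilde Y/\Pi$ be its gauge groupoid, so that $\sG(\Pi)=\Pi$. The idea of using $E\Pi$ to handle non-discrete $G$ is due to Murayama and Shimakawa; see \cite[3.12]{GMM}. Gauge groupoids of universal bundles also serve as fibrant replacements in Gepner and Henriques \cite{GH}.

\begin{thm}\label{C}
Let $Y=E\Pi$. For every $G$, $\Pi$, and action of $G$ on $\Pi$, the map
\[ q_Y\colon B\Cat(\tilde G,\tilde Y)\longrightarrow B\Cat(\tilde G,\sG(Y)) \]
is a bundle that classifies all bundles over $G$-CW complexes up to concordance. It is $\sF$-universal whenever any $\sF$-universal bundle exists, and it is properly universal whenever $G$ and $\Pi$ are Lie groups. If $G$ and $\Pi$ are compact Lie groups, then $Y$ can instead be taken to be a Stiefel manifold, so that $\sG(Y)$ is a compact Lie groupoid.
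\end{thm}

In \S\ref{S1} we construct $q_Y$ for general $Y$, and in \S\ref{S2} we determine what it classifies. In \S\ref{S3} we treat Lie groups, complete the proofs of Theorems \ref{A} and \ref{C}, and compute the fixed point spaces of the models. In \S\ref{S4} we prove that flat bundles over tori with compact simply connected structure group are trivial. This is the main input to Theorem \ref{B}, which is proved in \S\ref{S5}.

\section{Preliminaries on chaotic categories and gauge groupoids}\label{S1}

\subsection{Classifying spaces of chaotic categories}

The category $\tilde Z$ has object space $Z$ and morphism space $Z\times Z$, where $(z',z)$ is the morphism $z\to z'$. Its nerve has $N_n\tilde Z=Z^{n+1}$. Put $EZ=B\tilde Z$. The functor $E$ preserves finite products and takes $\Gamma$-spaces to $\Gamma$-spaces. We write points of $EZ$ as ordered sums $t_0z_0+\dots+t_nz_n$ with $(t_0,\dots,t_n)\in\Delta^n$. Terms with $t_i=0$ may be deleted, and adjacent terms with the same $z_i$ may be combined.

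\begin{lem}\label{chaotic}
Let $Z$ be a $\Gamma$-space.
\begin{enumerate}
\item[(i)] Any two $\Gamma$-maps $P\to EZ$ are $\Gamma$-homotopic.
\item[(ii)] For $\Lambda\subset\Gamma$, the space $(EZ)^\Lambda$ is contractible if $Z^\Lambda\neq\emptyset$ and is empty otherwise.
\item[(iii)] There is a map $EEZ\to EZ$ that is natural in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The unique natural transformation between the projections $\tilde Z\times\tilde Z\to\tilde Z$ is equivariant. It gives a $\Gamma$-homotopy between the projections $EZ\times EZ\to EZ$. This proves (i) and shows that $(EZ)^\Lambda$ is contractible if it is nonempty. Each point has a unique expression with all $t_i>0$ and $z_i\neq z_{i+1}$, and the point is fixed exactly when all of these $z_i$ are fixed. This proves (ii).

For (iii), let $[n]=\{0,\dots,n\}$ and map $\Delta^n$ to $E[n]$ as the simplex $(0,\dots,n)$. Evaluation $[n]\times Z^{n+1}\to Z$ induces
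\[ \Delta^n\times(EZ)^{n+1}\to E[n]\times(EZ)^{n+1}\cong E([n]\times Z^{n+1})\to EZ. \]
These maps are compatible with order-preserving maps $[m]\to[n]$, so they descend to the realization $EEZ$.
\end{proof}

The next lemma is the usual way of building classifying maps; compare \cite{Dold, Segal}.

\begin{lem}\label{glue}
Let $\{\mu_i\}$ be a locally finite partition of unity on a space $P$, indexed on a totally ordered set. Let $\phi_i$ be a map to $Z$ defined on an open set containing the support of $\mu_i$. Then $\sum\mu_i\phi_i\colon P\to EZ$ is continuous. It is equivariant if the $\mu_i$ are invariant and the $\phi_i$ are equivariant.
\end{lem}

\begin{proof}
Near a point $u$, only the finitely many $\mu_i$ whose supports contain $u$ are nonzero, and the corresponding $\phi_i$ are defined. So the sum factors locally through some $\Delta^n\times Z^{n+1}$.
\end{proof}

\subsection{Gauge groupoids and passage to orbits}

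Call a $\Pi$-space $Y$ \emph{principal} if $Y\to Y/\Pi$ is a numerable principal bundle. Since $\Pi$ is well-pointed, $E\Pi$ is principal \cite[\S8]{May75}, \cite[\S4]{McCord}. We shall also use that a numerable principal $\Pi$-bundle over $X\times I$ is isomorphic to the product with $I$ of its restriction to $X\times 0$ \cite{Dold}.

\begin{lem}\label{principal}
Let $Y$ be a principal $\Pi$-space.
\begin{enumerate}
\item[(i)] If $f\colon Z\to Y$ is a $\Pi$-map, then $Z$ is principal and $Z\cong (Z/\Pi)\times_{Y/\Pi}Y$.
\item[(ii)] There is a $\Pi$-map $Y\to E\Pi$, and $EY$ is principal.
\end{enumerate}
\end{lem}

\begin{proof}
A local trivialization of $Y$ is a $\Pi$-map $\tau$ from an invariant open set to $\Pi$. It identifies the preimage of that set in $Z$ with $(\tau f)^{-1}(e)\times\Pi$, and partitions of unity pull back. This proves (i). Applying Lemma \ref{glue} to local trivializations gives a $\Pi$-map $Y\to E\Pi$. By Lemma \ref{chaotic}(iii) we obtain a $\Pi$-map $EY\to EE\Pi\to E\Pi$, and (i) applies.
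\end{proof}

The \emph{gauge groupoid} $\sG(Y)$ of a principal $\Pi$-space $Y$ has object space $Y/\Pi$ and morphism space $(Y\times Y)/\Pi$. Apply Lemma \ref{principal}(i) to the second projection $Y\times Y\to Y$. It shows that for a morphism $m$ and a point $y$ over its source there is a unique point $my$ with $m=[my,y]$, and that $my$ is continuous in $(m,y)$. Composition is determined by $(m'm)y=m'(my)$. There is an evident quotient functor $\tilde Y\to\sG(Y)$. For $Y=\Pi$ it is the functor $\tilde\Pi\to\Pi$ that sends $(\tau,\sigma)$ to $\tau\sigma^{-1}$.

Write $\sU(W,Y)$ for the space of maps and $\Fun$ for the space of continuous functors, so that $\Fun(\tilde W,\tilde Y)=\sU(W,Y)$. The case $Y=\Pi$ of the following result is contained in \cite[2.7]{GMM}.

\begin{prop}\label{orbits}
For a nonempty space $W$, the quotient functor induces a homeomorphism $\sU(W,Y)/\Pi\to\Fun(\tilde W,\sG(Y))$.
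\end{prop}

\begin{proof}
Fix $w_0\in W$. Evaluation at $w_0$ gives a $\Pi$-map
\[ \sU(W,Y)\longrightarrow\Fun(\tilde W,\sG(Y))\times_{Y/\Pi}Y. \]
It has a continuous inverse, which sends $(F,y)$ to the map $w\mapsto F(w,w_0)y$. The target is a principal bundle over $\Fun(\tilde W,\sG(Y))$, and the claim follows.
\end{proof}

From now on, $Y$ denotes a nonempty $\Gamma$-space that is principal as a $\Pi$-space. The main examples are $\Pi$ and $E\Pi$. Then $G$ acts on $\sG(Y)$, and $\sU(G,Y)$ is a $\Gamma$-space with $(gf)(x)=gf(g^{-1}x)$ and $(f\sigma)(x)=f(x)\sigma$. Put
\[ E_Y=B\Cat(\tilde G,\tilde Y)=E\sU(G,Y)\quad\text{and}\quad B_Y=B\Cat(\tilde G,\sG(Y)), \]
and let $q_Y\colon E_Y\to B_Y$ be induced by the quotient functor. Thus $q=q_\Pi$.

\begin{thm}\label{isbundle}
The map $q_Y$ identifies $B_Y$ with $E_Y/\Pi$ and is a bundle.
\end{thm}

\begin{proof}
For a topological groupoid $\mathscr B$, we have
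\[ N_n\Cat(\tilde G,\mathscr B)=\Fun(\widetilde{G\times[n]},\mathscr B). \]
By Proposition \ref{orbits}, the map of nerves that induces $q_Y$ is therefore passage to $\Pi$-orbits in each degree. Geometric realization commutes with passage to orbits, so $B_Y=E_Y/\Pi$. Evaluation at $e\in G$ gives a $\Pi$-map $E_Y\to EY$, so $E_Y$ is principal by Lemma \ref{principal}.
\end{proof}

\begin{rem}\label{wellpt}
The constant maps give a $\Pi$-map $E\Pi\to E\sU(G,\Pi)$. By Lemma \ref{principal}(i), $q$ can be a bundle only if $E\Pi$ is principal.
\end{rem}

\section{The bundles classified by the categorical models}\label{S2}

\subsection{Bundles over orbits}

Let $Z^1(H;\Pi)\subset\sU(H,\Pi)$ be the space of crossed homomorphisms, that is, of maps $\alpha$ with $\alpha(hk)=\alpha(h)(h\cdot\alpha(k))$. The group $\Pi$ acts on it by
\[ (\sigma*\alpha)(h)=\sigma\alpha(h)(h\cdot\sigma)^{-1}. \]
The set of orbits is $H^1(H;\Pi)$, and $\Pi^\alpha$ denotes the stabilizer of $\alpha$. Put
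\[ \Lambda_\alpha=\{(\alpha(h),h)\mid h\in H\}\subset\Gamma\quad\text{and}\quad P_\alpha=\Gamma/\Lambda_\alpha. \]

\begin{lem}\label{cell}
Let $P$ be a bundle over $G/H\times D^n$ and let $u$ be a section over $eH\times D^n$. The equation $hu(z)=u(z)\alpha_z(h)$ defines a map $z\mapsto\alpha_z$ from $D^n$ to $Z^1(H;\Pi)$. If this map is constant at $\alpha$, then $P\cong P_\alpha\times D^n$. In particular, every bundle over $G/H$ has the form $P_\alpha$, and $H$ is rigid if $\Pi$ is discrete.
\end{lem}

\begin{proof}
The cocycle identity is immediate, and $u(z)$ has isotropy group $\Lambda_{\alpha_z}$. The map $\Gamma\times D^n\to P$ that sends $(\gamma,z)$ to $\gamma u(z)$ is the pullback along $P\to G/H\times D^n$ of the quotient map $G\times D^n\to G/H\times D^n$. Locally on the base it is the product of a quotient map with $\Pi$, so it is a quotient map. This gives $P\cong P_\alpha\times D^n$ when $\alpha_z=\alpha$ for all $z$. If $\Pi$ is discrete, then $\alpha_z(h)$ is independent of $z$ for each $h$.
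\end{proof}

Note that replacing $u(z)$ by $u(z)\sigma(z)^{-1}$ replaces $\alpha_z$ by $\sigma(z)*\alpha_z$.

\begin{lem}\label{adjoint}
For a $\Gamma$-space $P$, evaluation at $e$ gives a bijection from the set of $\Gamma$-maps $P\to\sU(G,Y)$ to the set of $\Pi$-maps $P\to Y$. Hence $E_Y^{\Lambda_\alpha}$ is contractible if there is a $\Pi$-map $P_\alpha\to Y$ and is empty otherwise.
\end{lem}

\begin{proof}
For a $\Pi$-map $\phi$, define $\hat\phi(u)(x)=x\phi(x^{-1}u)$. Then $\hat\phi(gu)=g\hat\phi(u)$, and
\[ \hat\phi(u\sigma)(x)=x\bigl(\phi(x^{-1}u)(x^{-1}\cdot\sigma)\bigr)=\hat\phi(u)(x)\sigma. \]
The assignment $\phi\mapsto\hat\phi$ is inverse to evaluation. For the last statement, take $P=P_\alpha$ and use Lemma \ref{chaotic}(ii).
\end{proof}

A $\Pi$-map from a principal bundle to $\Pi$ is a trivialization. So when $P_\alpha$ is a bundle, the fixed point category $\Cat(\tilde G,\tilde\Pi)^{\Lambda_\alpha}$ of \cite[3.7]{GMM} is nonempty exactly when $P_\alpha$ is trivial as a $\Pi$-bundle.

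\subsection{Classification up to concordance}

Call a bundle over $X$ \emph{$Y$-admissible} if its pullback along every $G$-map $G/H\to X$ admits a $\Pi$-map to $Y$. For $Y=\Pi$ this means orbitwise trivial. For $Y=E\Pi$ it is no condition, by Lemma \ref{principal}(ii).

\begin{lem}\label{cover}
Let $X$ be a $G$-CW complex. There are invariant maps $\lambda_n\colon X\to I$, $n\geq 0$, with $\sum\lambda_n=1$, such that $\lambda_n$ vanishes on $X^{n-1}$ and $U_n=\{\lambda_n>0\}$ deformation retracts onto the disjoint union of the central orbits $G/H\times 0$ of the $n$-cells.
\end{lem}

\begin{proof}
On $X^0$, put $\lambda_0=1$ and $\lambda_n=0$ for $n>0$. On an $m$-cell, write points as $(gH,tv)$ with $t\in I$ and $v\in S^{m-1}$, and extend from the boundary by
\[ \lambda_n(gH,tv)=t\lambda_n(gH,v)\ \text{ for } n\neq m,\qquad \lambda_m(gH,tv)=1-t. \]
Then $U_n\cap X^n$ is the union of the open $n$-cells. For $m>n$, pushing outward along radii deformation retracts $U_n\cap X^m$ onto $U_n\cap X^{m-1}$. Perform the $m$th deformation during the time interval $[2^{-m-1},2^{-m}]$, and finish by contracting the open $n$-disks. The result is continuous on each skeleton, hence continuous.
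\end{proof}

\begin{thm}\label{concord}
Let $X$ be a $G$-CW complex. A bundle over $X$ is isomorphic to a pullback of $q_Y$ if and only if it is $Y$-admissible. Two $G$-maps $X\to B_Y$ are $G$-homotopic if and only if the corresponding pullbacks are concordant.
\end{thm}

\begin{proof}
By Theorem \ref{isbundle} and Lemma \ref{principal}(i), a bundle $P$ is isomorphic to a pullback of $q_Y$ exactly when there is a $\Gamma$-map $P\to E_Y$. If there is one, then the pullback of $P$ to any orbit is some $P_\alpha$ with $E_Y^{\Lambda_\alpha}\neq\emptyset$. So $P$ is $Y$-admissible by Lemma \ref{adjoint}.

Conversely, let $P$ be $Y$-admissible. By Lemma \ref{cover} and nonequivariant homotopy invariance, the $\Pi$-bundle $P|U_n$ is pulled back from the restriction of $P$ to a disjoint union of orbits. It therefore admits a $\Pi$-map to $Y$. Since $U_n$ is invariant, Lemma \ref{adjoint} gives a $\Gamma$-map $\phi_n\colon P|U_n\to\sU(G,Y)$. The functions $\max(\lambda_n-2^{-n-2},0)$ have sum at least $1/2$. Dividing by this sum gives invariant functions $\mu_n$ with support in $U_n$ and $\sum\mu_n=1$. Only finitely many are nonzero on any skeleton. By Lemma \ref{glue},
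\[ \textstyle\sum\mu_n\phi_n\colon P\longrightarrow E\sU(G,Y)=E_Y \]
is a continuous $\Gamma$-map over each skeleton. Local triviality implies that $P$ is the colimit of its restrictions to the skeleta, so the map is continuous.

Pulling back along a $G$-homotopy gives a concordance. Conversely, let $Q$ be a concordance between $f_0^*E_Y$ and $f_1^*E_Y$. As a $\Pi$-bundle, $Q$ is a product with $I$, so $Q$ is $Y$-admissible. By what we have proved, there is a $\Gamma$-map $Q\to E_Y$, and it covers a $G$-map $F\colon X\times I\to B_Y$. By Lemma \ref{chaotic}(i), its restriction to $f_i^*E_Y$ is $\Gamma$-homotopic to the canonical map. Passing to orbits gives $f_0\simeq F_0\simeq F_1\simeq f_1$.
\end{proof}

\subsection{Rigidity and universality}

Rigidity plays the role here that Condition (H) plays in L\"uck and Uribe \cite{LU}.

\begin{thm}\label{universal}
The bundle $q_Y$ is $\sF$-universal if and only if, for each $H\in\sF$, $H$ is rigid and every bundle over $G/H$ admits a $\Pi$-map to $Y$. If any $\sF$-universal bundle exists, then every $H\in\sF$ is rigid.
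\end{thm}

\begin{proof}
Suppose that an $\sF$-universal bundle exists, and let $H\in\sF$. Every bundle over $G/H\times D^n$ has a classifying map, which is $G$-homotopic to a map that factors through $G/H$. So $H$ is rigid. If $q_Y$ itself is $\sF$-universal, then bundles over $G/H$ are $Y$-admissible by Theorem \ref{concord}.

Conversely, assume the two conditions, and let $X$ have cells of types in $\sF$. Every bundle over $X$ is $Y$-admissible. By Theorem \ref{concord}, it suffices to show that a bundle $Q$ over $X\times I$ is isomorphic to $Q_0\times I$, where $Q_0=Q|X\times 0$. We extend the identity of $Q_0$ cell by cell. Pulled back to $G/H\times D^n\times I$, the two bundles become products $P\times D^n\times I$ and $P'\times D^n\times I$, by rigidity. The isomorphism already constructed is a continuous family of isomorphisms $P\to P'$ parametrized by $D^n\times 0\cup S^{n-1}\times I$. Composing with a retraction of $D^n\times I$ onto this subspace extends it.
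\end{proof}

\begin{cor}
Let $G$ be locally compact and totally disconnected, for example discrete or profinite. Then $q$ classifies all bundles over $G$-CW complexes up to concordance. If $\Pi$ is discrete, then $q$ is universal.
\end{cor}

\begin{proof}
The group $G$ has a profinite open subgroup, whose orbits partition $G/H$ into profinite open sets. A locally trivial bundle over a profinite space is trivial. Now apply Theorem \ref{concord}, Lemma \ref{cell}, and Theorem \ref{universal}.
\end{proof}

\begin{sch}\label{scholium}
Concordance cannot be replaced by isomorphism in general, even for discrete $G$. Let $G=\bZ$ act trivially on $\Pi=S^1$. The bundles over a point correspond to the points of $\Hom(\bZ,S^1)=S^1$. They are pairwise nonisomorphic, but all are concordant, so $B\Cat(\tilde G,\Pi)^G$ is connected. Thus, for infinite $G$ and positive-dimensional $\Pi$, \cite[3.11]{GMM} should be read as a statement about proper actions or about concordance. The same phenomenon occurs for $G=\bZ/2$ and $\Pi=E(\bZ/2)$, a connected abelian CW group of exponent two, for which $\Hom(G,\Pi)=\Pi$.
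\end{sch}

\section{Lie groups and the determination of fixed points}\label{S3}

In this section $G$ and $\Pi$ are Lie groups, with any number of components. Since $G\to G/H$ has local sections and $G/H$ is paracompact, every $P_\alpha$ is a bundle over $G/H$. We use the following form of the Montgomery--Zippin theorem \cite[Proposition A.25]{Schwede}: if $H$ is a compact Lie group and $M$ is a Lie group, then the orbits of $M_0$ acting by conjugation on $\Hom(H,M)$ are open.

\begin{lem}\label{rigid}
If $H\subset G$ is compact, then the $\Pi$-space $Z^1(H;\Pi)$ is the topological disjoint union of the spaces $\Pi/\Pi^\alpha$, $[\alpha]\in H^1(H;\Pi)$, and $H$ is rigid.
\end{lem}

\begin{proof}
Put $M=\Pi\rtimes H$ and identify $\alpha$ with the homomorphism $s_\alpha\colon H\to M$ given by $s_\alpha(h)=(\alpha(h),h)$. Suppose that $s_\beta=\gamma s_\alpha\gamma^{-1}$ with $\gamma\in M_0$. Write $\gamma=\sigma s_\alpha(h)$ with $\sigma\in\Pi_0$ and $h\in H_0$. Projecting to $H$ shows that $h$ is central in $H$. Therefore $s_\beta=\sigma s_\alpha\sigma^{-1}$, that is, $\beta=\sigma*\alpha$. Hence the $\Pi_0$-orbits in $Z^1(H;\Pi)$ are open.

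The space $Z^1(H;\Pi)$ is completely metrizable, so these orbits are Baire spaces. Since $\Pi_0$ is locally compact and $\sigma$-compact, the orbit maps are open. This proves the first statement.

Since $\Pi\to\Pi/\Pi^\alpha$ is a fiber bundle, every map $D^n\to Z^1(H;\Pi)$ has the form $z\mapsto\sigma(z)*\alpha$ with $\sigma$ continuous. So the section in Lemma \ref{cell} can be chosen to make $\alpha_z$ constant, and $H$ is rigid.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{A} and \ref{C}]
Apply Theorems \ref{isbundle}, \ref{concord}, and \ref{universal} with $Y=\Pi$ and with $Y=E\Pi$. The assertions about rigidity are in Lemmas \ref{cell} and \ref{rigid}.

It remains to treat the last statement of Theorem \ref{C}. If $G$ and $\Pi$ are compact, embed $\Gamma$ in some $O(n)$, and let $Y=O(n+d)/O(d)$ with $d=\dim G$. This is a $(d-1)$-connected compact manifold on which $\Gamma$ acts freely. A $\Pi$-map $P_\alpha\to Y$ is a section of a bundle with fiber $Y$ over $G/H$, and one exists because $\dim G/H\leq d$. So every bundle is $Y$-admissible.
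\end{proof}

The following result extends the fixed point calculation of \cite[\S4]{GMM}. For a universal bundle of compact Lie groups it is \cite[Theorem 10]{LM}.

\begin{thm}
For compact $H\subset G$, there is a weak equivalence
\[ B_Y^H\simeq\coprod B\Pi^\alpha, \]
where the coproduct runs over those $[\alpha]\in H^1(H;\Pi)$ for which $P_\alpha$ admits a $\Pi$-map to $Y$. All classes occur when $Y=E\Pi$. For $B\Cat(\tilde G,\Pi)$, the classes that occur are those for which $P_\alpha\to G/H$ is trivial as a $\Pi$-bundle.
\end{thm}

\begin{proof}
For $u\in q_Y^{-1}(B_Y^H)$, define $\alpha_u$ by $hu=u\alpha_u(h)$. This gives a map to $Z^1(H;\Pi)$ such that $\alpha_{u\sigma^{-1}}=\sigma*\alpha_u$, and its fiber over $\alpha$ is $E_Y^{\Lambda_\alpha}$. By Lemma \ref{rigid}, $B_Y^H$ is a disjoint union of open subspaces indexed on $H^1(H;\Pi)$. Over the subspace indexed by $[\alpha]$, the bundle reduces to a principal $\Pi^\alpha$-bundle with total space $E_Y^{\Lambda_\alpha}$. Lemma \ref{adjoint} says when this total space is contractible and when it is empty.
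\end{proof}

For example, if $G=SU(2)$ and $H=\Pi=S^1$, then $B\Cat(\tilde G,\Pi)^H\simeq BS^1$, whereas the $H$-fixed point space of a classifying $G$-space is $\bZ\times BS^1$.

\section{Flat bundles over tori}\label{S4}

A homomorphism $\rho\colon\bZ^k\to K$ determines the flat bundle $\bR^k\times_{\bZ^k}K$ over $T^k$. Homomorphisms joined by a path give isomorphic $K$-bundles, so the bundle is trivial if $\rho$ lands in a torus. Even for simply connected $K$, however, $\rho$ need not be deformable to the trivial homomorphism; the cases $k\leq 3$ are analyzed by Borel, Friedman, and Morgan \cite{BFM}. For orthogonal, unitary, and projective unitary groups, Chirvasitu \cite{Chir} shows that flat bundles over tori are determined by their obstructions in low degrees. This overlaps with our treatment of the classical groups below.

\begin{thm}\label{flat}
Let $K$ be a compact connected Lie group. Every flat $K$-bundle over every torus is trivial if and only if $\pi_1K$ is torsion free. If $\pi_1K$ has torsion, then there is a nontrivial flat bundle over $T^2$ with finite holonomy.
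\end{thm}

We need two facts about the simply connected compact exceptional group $K$ of rank $r$.
\begin{enumerate}
\item[(E1)] Elementary abelian $p$-subgroups of $K$ have rank at most $r+1$. This is the theorem of Cohen and Seitz \cite{CS}, applied to the complexification.
\item[(E2)] $\pi_i K=0$ for $4\leq i\leq r$. This is vacuous for $G_2$. For $F_4$ it follows from $F_4/\Spin(9)=\mathbb{O}P^2$ and $\pi_4\Spin(9)=0$. For $E_6$, $E_7$, and $E_8$, Bott and Samelson \cite{BS} prove that $\pi_i=0$ for $4\leq i\leq 8$.
\end{enumerate}
Recall also that $\pi_2K=0$ and $\pi_3K$ is free abelian for every compact Lie group $K$.

\begin{proof}
The closure of the image of $\rho$ is a product $A_0\times F$ of a torus and a finite abelian group. Moving the $A_0$-coordinates of the generators to the identity, we may always deform $\rho$ to have finite image.

Suppose first that $c\in\pi_1K$ is a nontrivial torsion element. It lies in the compact semisimple factor of the universal cover of $K$, so it is a commutator there, by Got\^o's theorem \cite{Goto}. This gives commuting elements $a,b\in K$ whose lifts have commutator $c$. That commutator is independent of the lifts and is unchanged under deformation of the commuting pair, so we may take $a$ and $b$ to have finite order. A section of the flat bundle over $T^2$ would give a map $f\colon\bR^2\to K$ with
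\[ f(v+e_1)=a^{-1}f(v)\quad\text{and}\quad f(v+e_2)=b^{-1}f(v). \]
A lift of $f$ to the universal cover would satisfy the same equations for suitable lifts of $a$ and $b$. Those lifts would then commute, a contradiction.

Now let $\pi_1K$ be torsion free. The finite group $\pi_1[K,K]$ injects into $\pi_1K$, so $[K,K]$ is simply connected. Write $\rho(e_i)=a_iz_i$ with $a_i\in[K,K]$ and $z_i$ in the connected center. The $a_i$ commute, and we can move the $z_i$ to the identity. So we may assume that $K$ is simply connected and, working one factor at a time, that it is simple. Abelian subgroups of $SU(n)$ and $Sp(n)$ lie in tori, which settles those cases.

Let $K$ be exceptional and let $\rho$ have finite image $F$. By (E1), $F$ is generated by $d\leq r+1$ elements, so $\rho$ factors as $\bZ^k\to\bZ^d\to F$. The bundle is therefore pulled back from a bundle over $T^d$ that is classified by a composite $T^d\to BF\to BK$. By (E2), the only obstruction to triviality lies in $H^4(T^d;\pi_3K)$. This group is torsion free, and the obstruction comes from the torsion group $H^4(BF;\pi_3K)$. So it vanishes.

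Finally let $K=\Spin(n)$, $n\geq 7$, and let $V$ be the associated $n$-plane bundle. Then $w_1(V)=w_2(V)=0$. An orthogonal representation of $\bZ^k$ is a sum of lines and of planes on which $\bZ^k$ acts by rotations. The planes give trivial bundles, so $V$ is a sum of $n$ real line bundles. Their classes $w_1$ sum to zero, so they span a subspace of $H^1(T^k;\bF_2)$ of dimension $d<n$. Choose $f\colon T^k\to T^d$ so that $f^*$ maps $H^1(T^d;\bF_2)$ isomorphically onto this subspace. Then $V\cong f^*V'$, where $V'$ is a sum of $n$ line bundles. Since the mod $2$ cohomology of a torus is an exterior algebra, $f^*$ is injective, and $w_1(V')=w_2(V')=0$.

Let $\ell_i$ be the M\"obius bundle on the $i$th factor of $T^d$, and put $u_i=\ell_i-1\in KO(T^d)$. Every line bundle is a tensor product of distinct $\ell_i$. A product of three distinct $u_i$ is pulled back from $\widetilde{KO}(S^3)=0$. Hence
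\[ V'-n=\sum_i a_iu_i+\sum_{i<j}b_{ij}u_iu_j \]
for some integers $a_i$ and $b_{ij}$. Since $w_1$ and $w_2$ vanish, $V'$ is trivial on each coordinate circle and each coordinate $2$-torus. Restricting to these and pulling back along the projections, we find first that $a_iu_i=0$ and then that $b_{ij}u_iu_j=0$. So $V'$ is stably trivial, and it is trivial because $n>d$.

Thus the oriented frame bundle of $V$ has a section. The obstruction to lifting it to our $\Spin(n)$-bundle is an element of $\Hom(\pi_1T^k,\bZ/2)$. Multiplying the section by a suitable homomorphism $T^k\to SO(2)\subset SO(n)$ kills this obstruction.
\end{proof}

\section{The Lie groups for which the model is universal}\label{S5}

Let $G$ and $\Pi$ be Lie groups. Call the pair $(G,\Pi_G)$ \emph{good} if every bundle over $G/H$, for $H$ compact, is trivial as a $\Pi$-bundle. By Theorem \ref{A}, this holds if and only if $q$ is properly universal. We write $(G,\Pi)$ when the action is trivial. In that case the bundles in question are the homogeneous bundles $P_\alpha=G\times_H\Pi$ associated to homomorphisms $\alpha\colon H\to\Pi$.

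Goodness passes to subgroups $G'\subset G$, by restriction to $G'/H\subset G/H$. For compact $G$ and the trivial action it passes to quotient groups, whose orbits are orbits of $G$.

\subsection{Reduction to compact connected groups}

We use the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Hoch}. A Lie group with finitely many components has maximal compact subgroups, every compact subgroup lies in one, they are all conjugate, and their inclusions are homotopy equivalences.

\begin{lem}\label{redG}
If $L$ is a maximal compact subgroup of $G_0$, then $(G,\Pi_G)$ is good if and only if $(L,\Pi_L)$ is good.
\end{lem}

\begin{proof}
Suppose that $(L,\Pi_L)$ is good, and let $P$ be a bundle over $G/H$ with $H$ compact. The components of $G/H$ are translates of $G_0/H'$, where $H'=H\cap G_0$, and translation carries sections to sections. So it suffices to find a section over $G_0/H'$. After conjugating, we may assume that $H'\subset L$. Then $L/H'\to G_0/H'$ is a homotopy equivalence, and $P$ is trivial over $L/H'$. The converse was noted above.
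\end{proof}

\begin{lem}\label{redPi}
Let $G$ be compact and connected. Then $\Pi_0$ has a $G$-invariant maximal compact subgroup $K$. If $(G,\Pi_G)$ is good, then so is $(G,K_G)$, and the converse holds if $\pi_0\Pi$ is torsion free. If $G\neq e$, the action is trivial, and $(G,\Pi)$ is good, then $\pi_0\Pi$ is torsion free.
\end{lem}

\begin{proof}
Choose a maximal compact subgroup $M$ of $\Gamma_0=\Pi_0\rtimes G$ that contains $G$. Then $M=K\rtimes G$ with $K=M\cap\Pi_0$. Since $M\to\Gamma_0$ is a homotopy equivalence, so is $K\to\Pi_0$, and hence $K$ is maximal compact. It also follows that a $K$-bundle over a connected manifold is trivial if and only if its extension to a $\Pi$-bundle is trivial. This proves the first implication.

If $\pi_0\Pi=\Gamma/\Gamma_0$ is torsion free, then each compact group $\Lambda_\alpha$ lies in $\Gamma_0$ and is conjugate to a subgroup $\Lambda$ of $M$. Then $P_\alpha\cong\Gamma/\Lambda$ is the extension of the $(G,K_G)$-bundle $M/\Lambda$. This proves the converse.

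For the last statement, suppose that $\pi_0\Pi$ has a nontrivial finite subgroup. A maximal compact subgroup of its preimage in $\Pi$ is disconnected. Elements of finite order are dense in a compact Lie group, so there is an element $a\notin\Pi_0$ of finite order $n$. Choose $H=\bZ/n\subset S^1\subset G$, and let $\alpha$ send the standard generator to $a$. Over the circle $S^1/H$, the bundle $P_\alpha$ has holonomy outside $\Pi_0$, so it is nontrivial.
\end{proof}

\begin{lem}\label{untwist}
Let $G$ and $K$ be compact and connected, with $G$ acting on $K$. There is a finite connected cover $\hat G$ of $G$ such that, if $(\hat G,K)$ is good for the trivial action, then $(G,K_G)$ is good.
\end{lem}

\begin{proof}
Put $M=K\rtimes G$. Let $\hat G\subset M$ be generated by the simple factors of $M$ that are not in $K$, together with a subtorus of the connected center of $M$ that is complementary to the connected center of $K$. Then $\hat G$ commutes with $K$, and $\hat G\to G$ is a finite cover. Restricting the action along $K\times\hat G\to M$ turns a $(G,K_G)$-bundle over $G/H$ into a $(\hat G,K)$-bundle over the same space, which is an orbit of $\hat G$. The underlying $K$-bundle is unchanged.
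\end{proof}

\subsection{Pairs that are good}

\begin{prop}\label{suff}
Let $G$ and $K$ be compact and connected, and let the action be trivial. Then $(G,K)$ is good in each of the following cases.
\begin{enumerate}
\item[(1)] $G=S^1$.
\item[(2)] $G$ is a torus and $\pi_1K$ is torsion free.
\item[(3)] $\dim G\leq 4$ and $K$ is simply connected.
\item[(4)] $G$ has semisimple rank one and $K$ is a product of groups $SU(n)$ and $Sp(n)$.
\item[(5)] $K=e$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (5) is clear, and in case (1) the base $G/H$ is a point or a circle.

In case (2), write $G=H_0\times G'$, so that $H=H_0\times F$ with $F\subset G'$ finite. Then $P_\alpha=G'\times_FK$ is a flat bundle over the torus $G'/F$, and Theorem \ref{flat} applies.

In case (3), $BK$ is $3$-connected, so we need only consider $\dim G/H=4$. Then $H$ is finite, and $G/H$ is a closed orientable $4$-manifold. The only obstruction to triviality lies in the torsion free group $H^4(G/H;\pi_3K)$. It comes from the torsion group $H^4(BH;\pi_3K)$, so it vanishes.

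In case (4), we may assume that $K$ is $SU(n)$ or $Sp(n)$. Since goodness passes to quotients, we may also assume that $G=SU(2)\times T$ with $T$ a torus. The subgroup $H\cap T$ is central in $H$, and each of its characters extends to $T$ and hence to $G$.

Let $K=Sp(n)$. It suffices to show that the quaternionic vector bundle $G\times_HV$ is trivial for each irreducible quaternionic representation $V$ of $H$. Choose a character of $H\cap T$ that occurs in $V$, and extend it to $\chi\colon T\to S^1$. The subspace of $V$ fixed by $H\cap\ker\chi$ is a nonzero quaternionic subrepresentation, so it is all of $V$. Therefore $V$ is a representation of the image $H'$ of $H$ under
\[ \mathrm{id}\times\chi\colon G\longrightarrow G'=SU(2)\times S^1. \]
So $G\times_HV$ is pulled back from $G'\times_{H'}V$, which is trivial by (3).

Let $K=SU(n)$ and let $V=\mathbb C^n$ be the representation given by $\alpha$. Each irreducible summand of $V$ has the form $\chi\otimes W$, where $\chi$ is a character of $G$ and $W$ is trivial on $H\cap T$. Thus $W$ is a representation of the image $\bar H$ of $H$ in $SU(2)$. The line bundle $G\times_H\chi$ is trivial, since $\chi$ is defined on $G$. Hence $G\times_HV$ is isomorphic to a bundle pulled back from $SU(2)/\bar H$. This manifold has dimension at most three, so $G\times_HV$ is the sum of a line bundle and a trivial bundle. Its determinant is trivial, so it is trivial. Dividing the first vector of a unitary frame by the determinant of the frame gives a section of $P_\alpha$.
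\end{proof}

\subsection{Pairs that are not good}

In this subsection $G$ and $K$ are compact and connected.

\begin{prop}\label{nec2}
If $G$ has rank at least two and $(G,K)$ is good, then $\pi_1K$ is torsion free.
\end{prop}

\begin{proof}
The pair $(T^2,K)$ is good. A flat bundle over a $2$-torus with finite holonomy has the form $T^2\times_HK$ with $H=(\bZ/N)^2$ for some $N$. So Theorem \ref{flat} applies.
\end{proof}

\begin{prop}\label{nec3}
If $G$ is nonabelian and $(G,K)$ is good, then $\pi_1K=0$.
\end{prop}

\begin{proof}
Since $G$ contains $SU(2)$ or $SO(3)$, the pair $(SO(3),K)$ is good. Represent $c\in\pi_1K$ by a homomorphism $\lambda\colon S^1\to K$. If we extend a circle bundle along $\lambda$, the primary obstruction of the resulting $K$-bundle is the image of the Euler class under the map of coefficients $\bZ\to\pi_1K$ given by $c$.

Take $H=SO(2)$ and $\alpha=\lambda$. The bundle $SO(3)\to S^2$ has Euler number $\pm2$, so $2c=0$. Thus $2\pi_1K=0$.

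Next take $H=O(2)$, and let $\alpha$ be the composite of $\det\colon O(2)\to\{\pm1\}\subset S^1$ with $\lambda$. The Euler class is now the nonzero element of $H^2(\bR P^2;\bZ)$. So $c$ vanishes in $H^2(\bR P^2;\pi_1K)=\pi_1K/2\pi_1K=\pi_1K$.
\end{proof}

\begin{prop}\label{nec4}
If $G$ has Lie algebra $\mathfrak{su}(2)\oplus\bR^k$ with $k\geq 2$ and $(G,K)$ is good, then $K$ is a product of groups $SU(n)$ and $Sp(n)$.
\end{prop}

\begin{proof}
The map $G\to G/Z(G)\times G/[G,G]$ is onto, so $SO(3)\times T^2$ is a quotient of $G$, and we may assume that $G=SO(3)\times T^2$. By Proposition \ref{nec3}, $K$ is a product of simply connected simple groups. Each factor is a retract of $K$ and so inherits goodness. It therefore suffices to exclude $\Spin(n)$, $n\geq 7$, and the exceptional groups.

Take $H=O(2)\times\{\pm1\}^2$. Then $G/H=\bR P^2\times S^1\times S^1$ has mod $2$ cohomology $\bF_2[x,y,z]/(x^3,y^2,z^2)$. The standard grading of the octonions gives a subgroup $\{\pm1\}^3\subset G_2$, which acts on the imaginary octonions as the sum of its seven nontrivial characters. Let $\alpha\colon H\to\{\pm1\}^3\subset G_2$ be $\det\times\mathrm{id}$. The associated $7$-plane bundle has total Stiefel--Whitney class $\prod(1+v)$, where $v$ runs over the nonzero elements of the span of $x$, $y$, and $z$. The three factors that do not involve $x$ have product $1+yz$. The other four have product $(1+x)^4+(1+x)^2yz$. Hence
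\[ w=(1+yz)(1+yz+x^2yz)=1+x^2yz\neq 1. \]
So the $G_2$-bundle $P_\alpha$ is nontrivial. Since $G/H$ has dimension four, its obstruction class in $H^4(G/H;\pi_3G_2)$ is nonzero.

It remains to note that each group $K$ to be excluded receives a homomorphism from $G_2$ that is an isomorphism on $\pi_3$. For the inclusions
\[ G_2\subset\Spin(7),\qquad \Spin(n)\subset\Spin(n+1)\ \ (n\geq 7),\qquad \Spin(9)\subset F_4, \]
this holds because the quotients $S^7$, $S^n$, and $\mathbb{O}P^2$ are $4$-connected. For the maps from $\Spin(8)$ to $E_6$, $E_7$, and $E_8$ given by the subdiagram $D_4$, it holds because $\pi_3$ of a simple group is generated by the $SU(2)$ of any long root \cite{BS}. The extension of $P_\alpha$ to a $K$-bundle thus has nonzero obstruction class.
\end{proof}

\begin{prop}\label{nec5}
If $G$ has semisimple rank at least two and $K\neq e$, then $(G,K_G)$ is not good for any action.
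\end{prop}

\begin{proof}
Let $T$ be a maximal torus of $G$. The projective variety $G/T$ has complex dimension at least two and carries an ample homogeneous line bundle, given by a character $\chi$ of $T$. Its Chern class $x$ satisfies $x^2\neq0$ in rational cohomology.

Choose a maximal torus $S$ of $M=K\rtimes G$ that contains $T$. Since $S\cap K$ has positive dimension, there is a nontrivial homomorphism $\lambda\colon S^1\to S\cap K$. The action of $T$ on its image is trivial, so $\alpha(t)=\lambda(\chi(t))^n$ is a crossed homomorphism for every integer $n$.

Let $W$ be a faithful unitary representation of $M$. The vector bundle associated to the $K$-bundle $P_\alpha=M/\Lambda_\alpha$ and the restriction of $W$ to $K$ is
\[ (K\backslash M)\times_{\Lambda_\alpha}W=G\times_TW, \]
where $t\in T$ acts on $W$ as $(\alpha(t),t)$. Decompose $W$ into weight lines for $S$. Let $m_j$ be the degree of the $j$th weight on $\lambda$, and let $y_j\in H^2(G/T)$ be the class of its restriction to $T$. The degree four part of the Chern character of our vector bundle is
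\[ \tfrac12\sum_j(y_j+nm_jx)^2. \]
This is a polynomial in $n$ with leading coefficient $\frac12(\sum m_j^2)x^2\neq 0$. So $P_\alpha$ is nontrivial for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{redG}, we may assume that $G=L$. If $L=e$, then the pair is good, so let $L\neq e$. Maximal compact subgroups of $\Pi_0$ are conjugate, so we may take $K$ as in Lemma \ref{redPi}.

Suppose that the stated conditions hold, and let the action be arbitrary. The rows of the table depend only on the Lie algebra of $L$. By Proposition \ref{suff}, $(\hat L,K)$ is therefore good for every finite connected cover $\hat L$ of $L$. By Lemmas \ref{untwist} and \ref{redPi}, $(L,\Pi_L)$ is good.

Conversely, suppose that $(L,\Pi_L)$ is good. Then $(L,K_L)$ is good by Lemma \ref{redPi}, and Proposition \ref{nec5} gives the condition in row (5). If the action is trivial, then $\pi_0\Pi$ is torsion free by Lemma \ref{redPi}, and Propositions \ref{nec2}, \ref{nec3}, and \ref{nec4} give the conditions in rows (2), (3), and (4).
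\end{proof}

The conditions remain necessary if $G_0$ acts by conjugation through a homomorphism $\rho\colon G_0\to\Pi$, since $(\sigma,g)\mapsto(\sigma\rho(g),g)$ then identifies $\Pi\rtimes G_0$ with $\Pi\times G_0$. They are not necessary for all actions.

\begin{exmp}\label{twist}
Let $G=SO(2)$ act on $\Pi=O(2)$ by fixing the rotations and sending a reflection $s$ to $gs$. Let $H$ be finite of order $n$ with generator $g$, and suppose that a crossed homomorphism $\alpha$ sends $g$ to a reflection $s$. Then $n$ is even and $\alpha(g^2)=sgs=g^{-1}$. It follows that $\alpha(g^n)=g^{-n/2}\neq e$, which is absurd. So every crossed homomorphism on $H$ lands in $SO(2)$, and every $P_\alpha$ is trivial over the circle $G/H$. Thus $q$ is universal although $\pi_0\Pi=\bZ/2$.
\end{exmp}

\end{document}
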